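\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The Degree of Lyapunov Matrices]{The Exact Degree of Parameter-Dependent Lyapunov Matrices}
\author{Claude}
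\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of linear systems is commonly shown to be stable by exhibiting a quadratic Lyapunov function that depends polynomially on the parameters. Barmish conjectured that degree one is enough for a segment of $n\times n$ matrices. This is false, and the correct degree has remained unknown. We show that it is $n-1$. For families of degree $m$ it is $m(n-1)$ on an interval, and $2m(n-1)$ if arbitrary polytopes of parameters are allowed. For rational families of McMillan degree $\nu$ on the unit circle, which describe two-dimensional systems, it is $\lfloor\nu(n-1)/n\rfloor$. All three bounds are attained by families with real coefficients.
\end{abstract}
\maketitle

\section{Introduction}

In the course of his work on robust control, Barmish \cite{Barmish} conjectured that the stability of a segment of matrices $A_0+xA_1$ can always be certified by a Lyapunov matrix of degree one in $x$. Ebihara and Hagiwara \cite{EH} gave a counterexample of size three. We determine the degree that is needed in general.

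\begin{thm}\label{thm:interval}
Let $A$ be an $n\times n$ matrix polynomial of degree at most $m$ that is Hurwitz on a compact interval $K\subseteq\R$. Then $A$ has a Lyapunov matrix on $K$ of degree at most $m(n-1)$. For all $n\geq2$ and $m\geq1$ there is such an $A$, with real coefficients, that has none of smaller degree.
\end{thm}
\noindent
Here a complex square matrix is \emph{Hurwitz} if its eigenvalues have negative real part. A \emph{Lyapunov matrix} for a family $A$ on a set $K$ is a family $P$ of Hermitian matrices such that
\begin{equation}\label{eq:lyap}
P\succ0\quad\text{and}\quad A^*P+PA\prec0
\end{equation}
at every point of $K$. In discrete time, Hurwitz matrices are replaced by \emph{Schur} matrices, i.e. those of spectral radius less than one, and \eqref{eq:lyap} is replaced by
\begin{equation}\label{eq:stein}
P\succ0\quad\text{and}\quad A^*PA-P\prec0.
\end{equation}

Once the degree is fixed, looking for $P$ is a convex feasibility problem in finitely many unknowns. A degree bound says at which point a failure of this search proves instability. The same question comes up for two-dimensional systems. A discrete Roesser model with blocks $A_{11}$ of size $n$ and $A_{22}$ of size $\nu$ is stable if and only if $A_{22}$ is Schur and
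\[A(z)=A_{11}+zA_{12}(I-zA_{22})^{-1}A_{21}\]
is Schur on the unit circle $\T$, see \cite{BHYM}. This rational matrix has McMillan degree at most $\nu$. One looks for a \emph{trigonometric polynomial} $P=\sum_{|j|\leq D}P_jz^j$ of small \emph{degree} $D$.

\begin{thm}\label{thm:circle}
Let $A$ be a rational $n\times n$ matrix of McMillan degree at most $\nu$ that has no pole on $\T$ and is Schur on $\T$. Then \eqref{eq:stein} holds on $\T$ for a trigonometric polynomial $P$ of degree at most
\[\left\lfloor\frac{\nu(n-1)}{n}\right\rfloor.\]
The same is true for Hurwitz matrices and \eqref{eq:lyap}. For all $n,\nu\geq1$ the bound is attained by a stable Roesser model with real coefficients.
\end{thm}

With several parameters the answer of Theorem~\ref{thm:interval} doubles. Degree then means total degree.

\begin{thm}\label{thm:several}
Let $A$ be an $n\times n$ matrix polynomial of degree at most $m$ in $k$ variables that is Hurwitz on $K\subseteq\R^k$. Then $A$ has a Lyapunov matrix on $K$ of degree at most $2m(n-1)$. For all $n\geq2$ and $m\geq1$ there is such an $A$, with real coefficients and with $K$ a convex polytope in $\R^{2n^2}$, that has none of smaller degree.
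\end{thm}

That polynomial Lyapunov matrices of some degree exist on compact sets is a case of a general theorem of Bliman \cite{Bliman}. For real families that are affine in the parameters, Cramer's rule leads to the \textbf{quadratic} bound $n(n+1)/2-1$. It was obtained by Zhang, Tsiotras and Iwasaki \cite{ZTI} for segments, together with a refinement in terms of the rank of $A_1$, and by Chesi, Garulli, Tesi and Vicino \cite{CGTV} for polytopes. Henrion, Arzelier, Peaucelle and Lasserre \cite{HAPL} used Hermite's stability criterion to get the \textbf{linear} bound $2nk$ for $k$ parameters. The upper bound in Theorem~\ref{thm:several} is close to theirs, and the substance of that theorem is its sharpness. Theorem~\ref{thm:interval} shows that on an interval less than half of their degree is needed. We are not aware of an earlier lower bound that grows with $n$.

For two-dimensional systems, degree bounds were given by Chesi and Middleton \cite{CM}. Bachelier, Henrion, Yeganefar and Mehdi \cite{BHYM} observe that these are far above what is needed in practice, and they record the question of the minimal degree as open. Further exact stability tests are in \cite{EIH} and \cite{Chesi}, the latter with certificates of degree two in the frequency. Theorem~\ref{thm:circle} concerns the inequalities \eqref{eq:lyap} and \eqref{eq:stein} for $A$ itself, and for these it excludes a bound independent of the dimensions.

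Our upper bounds in one variable do not come from a formula for $P$. If no $P$ of the given degree exists, duality produces a Hermitian form on a $\C[t]$-module of finite dimension. Stability makes this form \textbf{split}, while by construction it is \textbf{semidefinite} on the elements of low degree. These elements then turn out to be too numerous. Signature counts for separating functionals have been used in a similar way for sums of squares by Blekherman \cite{Blekherman} and by Blekherman, Smith and Velasco \cite{BSV}.

\medskip
Section~\ref{sec:basics} fixes notation and describes the module just mentioned. Theorem~\ref{thm:interval} is proven in Section~\ref{sec:interval}. Section~\ref{sec:circle} combines the same method with an induction over vector bundles on the projective line and arrives at Theorem~\ref{thm:circle}. Section~\ref{sec:several} treats Theorem~\ref{thm:several}.

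\section{Notation and some Hermitian Forms}\label{sec:basics}

\begin{itemize}
\item For a matrix $X$ over $\C(t)$ we put $X^*(t):=\overline{X(\overline t)}^{\,\intercal}$. For real $t$ this is the conjugate transpose. We call $X$ \emph{Hermitian} if $X^*=X$.
\item A complex linear functional $\ell$ on a $*$-invariant space of matrices is \emph{Hermitian} if $\ell(X^*)=\overline{\ell(X)}$. These are the complex linear extensions of the real functionals on the Hermitian elements.
\item $L_A(P):=A^*P+PA$.
\item $F_A:=\chi(-A)$, where $\chi(s)=\det(sI-A^*)$.
\end{itemize}
If $\la_i$ and $\mu_j$ are the eigenvalues of $A$ and $A^*$, then
\begin{equation}\label{eq:det}
\det L_A=\prod_{i,j}(\la_i+\mu_j)=\pm\det F_A.
\end{equation}
In particular $L_A$ and $F_A$ are invertible if $A\in\C^{n\times n}$ is Hurwitz.

\begin{lem}\label{lem:lyap}
Let $A,P\in\C^{n\times n}$ and $Q:=-L_A(P)$.
\begin{enumerate}[(1)]
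\item If $A$ is Hurwitz and $Q$ is positive (semi)definite, then so is $P$.
\item If $P$ is Hermitian and $Q\succeq0$, then $\ker P$ is $A$-invariant, and $Qv=0$ for every eigenvector $v$ of $A$ with eigenvalue in $i\R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from $P=\int_0^\infty e^{sA^*}Qe^{sA}\,ds$. For (2), let $v$ be such an eigenvector or an element of $\ker P$. Then $v^*Qv=0$ and hence $Qv=0$. If $Pv=0$, this says $PAv=0$.
\end{proof}

\begin{rem}\label{rem:limit}
Two simple observations will be used repeatedly.
\begin{enumerate}[(1)]
\item If $A$ is real and the parameters are real, the real part of a Lyapunov matrix is again a Lyapunov matrix.
\item Suppose that $A_\ep\to A$ pointwise on $K$ along a sequence $\ep\to0$, and that every $A_\ep$ has a solution of \eqref{eq:lyap} or \eqref{eq:stein} in a fixed finite dimensional space of (trigonometric) matrix polynomials. Scale the coefficient vectors to length one and pass to a convergent subsequence. The limit is a \emph{nonzero} element of this space satisfying the corresponding nonstrict inequalities for $A$ on $K$.
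\end{enumerate}
\end{rem}

The next lemma is the common core of Sections~\ref{sec:interval} and \ref{sec:circle}. Its first part is a standard fact on indefinite inner products, compare \cite{GLR}.

\begin{lem}\label{lem:module}
Let $\de\in\R[t]$ have no real zero, let $S:=\C[t]/(\de)$ and $A\in S^{n\times n}$. Let $\ell$ be a Hermitian functional on $S^{n\times n}$ that vanishes on $\im L_A$. On the module $S^n$ of row vectors consider the Hermitian form $\langle u,v\rangle:=\ell(v^*u)$. Its radical is a submodule, and the quotient $W$ by the radical has the following properties.
\begin{enumerate}[(1)]
\item A subspace of $W$ on which the form is positive semidefinite has dimension at most $\frac12\dim W$.
\item The submodule $S^nF_A$ maps to zero in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\langle tu,v\rangle=\langle u,tv\rangle$. So the radical is a submodule and $t$ is a selfadjoint operator on $W$. Its eigenvalues are zeros of $\de$ and therefore not real.

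(1) Write $W=W_+\oplus W_-$, where $W_\pm$ is the sum of the generalized eigenspaces for the upper and the lower half plane. The generalized eigenspaces for $\la$ and $\mu$ are orthogonal unless $\la=\overline\mu$. Hence the form vanishes on $W_+$ and on $W_-$, and the map $w_++w_-\mapsto w_+-w_-$ changes its sign. Being nondegenerate, the form thus has a negative definite subspace of dimension $\frac12\dim W$. This subspace meets every positive semidefinite one trivially.

(2) By assumption $\ell(X(-A))=\ell(A^*X)$ for all $X\in S^{n\times n}$. It follows that $\ell(Xg(-A))=\ell(g(A^*)X)$ for all $g\in S[s]$. The Cayley--Hamilton theorem now gives $\ell(XF_A)=0$ for all $X$.
\end{proof}

\begin{rem}\label{rem:extend}
Our functionals will at first be defined only on a $*$-invariant subspace $M\subseteq\C[t]^{n\times n}$. Let $L$ be a $\C[t]$-linear endomorphism of $\C[t]^{n\times n}$ that commutes with $*$, so that $\de:=\det L\in\R[t]$. A Hermitian functional on $M$ that vanishes on $M\cap\im L$ extends to a functional $\ell$ on $\C[t]^{n\times n}$ that vanishes on $\im L$. Averaging $\ell(X)$ and $\overline{\ell(X^*)}$ makes the extension Hermitian. Since $\de\,\C[t]^{n\times n}\subseteq\im L$, it factors through $(\C[t]/(\de))^{n\times n}$.
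\end{rem}

\section{Families on an Interval}\label{sec:interval}

It is convenient to work on the whole real line first, with a stability condition at infinity. The interval will then be covered twice by this line.

\begin{prop}\label{prop:line}
Let $A\in\C[t]^{n\times n}$ have degree $2m\geq2$. Assume that its leading coefficient and all $A(t)$ with $t\in\R$ are Hurwitz. Then there is a Hermitian $P$ of degree at most $2m(n-1)$ such that $-L_A(P)$ is positive definite on $\R$ and has a positive definite coefficient of $t^{2mn}$.
\end{prop}
\begin{proof}
Put $e:=mn$ and let $M$ be the space of matrices of degree at most $2e$. The Hermitian elements of $M$ that are positive definite on $\R$ and have a positive definite coefficient of $t^{2e}$ form an open convex cone. Suppose the assertion fails. By separation there is a Hermitian functional $\ell\neq0$ on $M$ that is nonnegative on this cone and vanishes on $L_A(P)$ whenever $\deg P\leq2e-2m$. By continuity $\ell(u^*u)\geq0$ for all rows $u$ of degree at most $e$.

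Let $A_\infty$ be the leading coefficient of $A$. As $L_{A_\infty}$ is invertible, we have $\deg L_A(P)=\deg P+2m$ for all $P\neq0$. Hence $\ell$ vanishes on $M\cap\im L_A$. Moreover $\de:=\det L_A$ has no real zero. So Remark~\ref{rem:extend} and Lemma~\ref{lem:module} provide a module $W$, and it is enough to show $W=0$, since this forces $\ell=0$.

Let $W_j\subseteq W$ be the image of the rows of degree at most $j$, with $W_{-1}=0$, and put $c_j:=\dim W_j/W_{j-1}$. For $j\geq0$, multiplication by $t$ maps $W_j/W_{j-1}$ onto $W_{j+1}/W_j$. Therefore
\[c_0\geq c_1\geq c_2\geq\cdots.\]
The matrix $F_A$ has degree $2e$ and the invertible leading coefficient $F_{A_\infty}$. Division with remainder by $F_A$ and Lemma~\ref{lem:module}(2) show that $W_{2e-1}=W$. On the other hand the form is positive semidefinite on $W_e$. With Lemma~\ref{lem:module}(1) we get
\[2\sum_{j=0}^{e}c_j\;\leq\;\dim W\;=\;\sum_{j=0}^{2e-1}c_j\;\leq\;2\sum_{j=0}^{e-1}c_j.\]
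Thus $c_e=0$, and so $W=W_e$. The first inequality now reads $2\dim W\leq\dim W$.
\end{proof}

The matching example comes from a harmonic oscillator with uncertain stiffness.

\begin{prop}\label{prop:oscillator}
Let $d:=n-1\geq1$ and $m\geq 1$, and let $A(x)$ be the matrix of the linear system
\[\dot w_j=(d-j)\,w_{j+1}-j\,x^m\,w_{j-1}\qquad(0\leq j\leq d).\]
For all sufficiently small $\ep>0$ the family $A-\ep I$ is Hurwitz on $[1,2]$ and has no Lyapunov matrix on $[1,2]$ of degree less than $md$.
\end{prop}
\begin{proof}
Put $w(\xi,\eta):=(\xi^d,\xi^{d-1}\eta,\dots,\eta^d)^\intercal$. For $(\xi,\eta)\in\R^2$ these vectors span $\C^n$. If
\begin{equation}\label{eq:osc}
\dot\xi=\eta,\qquad\dot\eta=-x^m\xi,
\end{equation}
then $w(\xi,\eta)$ solves the given system. For $x\in[1,2]$ all solutions of that system are therefore periodic. So $A(x)$ is diagonalizable with spectrum in $i\R$, and $A(x)-\ep I$ is Hurwitz.

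Suppose the second claim fails. Remark~\ref{rem:limit} gives $P\neq0$ of degree less than $md$ with $P\succeq0$ and $L_A(P)\preceq0$ on $[1,2]$. By Lemma~\ref{lem:lyap}(2) we even have $L_A(P)=0$. Hence
\[p(x,\xi,\eta):=w(\xi,\eta)^*P(x)\,w(\xi,\eta)\]
is constant on the orbits of \eqref{eq:osc}, which are the ellipses $x^m\xi^2+\eta^2=\mathrm{const}$. It is also homogeneous of degree $2d$ in $(\xi,\eta)$, so
\[p(x,\xi,\eta)=p(x,0,1)\,(x^m\xi^2+\eta^2)^d.\]
In particular $p(x,1,0)=x^{md}p(x,0,1)$. The left side has degree less than $md$, which forces $p=0$. Since $P(x)\succeq0$, all $w(\xi,\eta)$ lie in $\ker P(x)$. This contradicts $P\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Sharpness is Proposition~\ref{prop:oscillator}. For the upper bound we may assume $K=[-1,1]$ and $m\geq1$. Substitute $x=(1-t^2)/(1+t^2)$. Then $\widetilde A(t):=(1+t^2)^mA(x)$ is an even matrix polynomial of degree $2m$ with leading coefficient $A(-1)$. Proposition~\ref{prop:line} applies and yields a matrix $\widetilde P$. After adding $\widetilde P(-t)$ we can take it to be even. Because
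\[\frac1{1+t^2}=\frac{1+x}2\quad\text{and}\quad\frac{t^2}{1+t^2}=\frac{1-x}2,\]
the matrix $P:=(1+t^2)^{-m(n-1)}\widetilde P$ is a polynomial in $x$ of degree at most $m(n-1)$. Moreover $L_A(P)=(1+t^2)^{-mn}L_{\widetilde A}(\widetilde P)$ is negative definite on $K$, where the point $x=-1$ corresponds to the coefficient of $t^{2mn}$. Lemma~\ref{lem:lyap}(1) gives $P\succ0$ on $K$.
\end{proof}

\section{Rational Families on the Circle}\label{sec:circle}

For rational $A$ we will bound the dimension of $W$ instead of the length of its filtration. This only produces a semidefinite solution. We then divide out the part of the system which that solution takes care of, much as in facial reduction \cite{BW}. Vector bundles on $\P^1=\P^1(\C)$ are the setting in which such quotients can be formed.

We need two classical facts.
\begin{itemize}
\item Every vector bundle on $\P^1$ is a direct sum of line bundles $\cO(d_i)$, see \cite{Grothendieck}. If its global sections span the generic fiber, then all $d_i\geq0$, and so $H^1$ of the bundle vanishes.
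\item A Hermitian matrix over $\C[t]$ that is positive semidefinite on $\R$ is a finite sum $\sum_ku_k^*u_k$ with rows $u_k$ over $\C[t]$, see \cite{Jakubovic}.
\end{itemize}

We write the sections of $\cG=\bigoplus_{i=1}^n\cO(d_i)$, $d_i\geq0$, as polynomial rows $u$ with $\deg u_i\leq d_i$. Morphisms act from the right, and elements of the dual fibers $\cG(t)^\vee$ are columns. Put
\[M(\cG):=\operatorname{span}\{\,v^*u\mid u,v\in H^0(\cG)\,\}=\{\,P\in\C[t]^{n\times n}\mid\deg P_{ij}\leq d_i+d_j\,\}.\]
Every $P\in M(\cG)$ defines a sesquilinear form $P(t)$ on $\cG(t)^\vee$ for each $t\in\P^1(\R)$. At $t=\infty$ it is given by the coefficients of $t^{d_i+d_j}$.

\begin{dfn}
A \emph{stable pair} of rank $n$ consists of bundles $\cG=\bigoplus_{i=1}^n\cO(d_i)$ with $d_i\geq0$ and $\cH=\bigoplus_{j=1}^n\cO(h_j)$, and morphisms $E,B\colon\cG\to\cH$ such that at every point of $\P^1(\R)$ the map $E$ is bijective and $A:=BE^{-1}$ is Hurwitz. Its \emph{degree} is $\nu:=\deg\cH-\deg\cG$. We put
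\[L(P):=B^*PE+E^*PB=E^*L_A(P)E.\]
\end{dfn}

The $(i,j)$ entries of $E$ and $B$ have degree at most $h_j-d_i$, so $L$ maps $M(\cG)$ to $M(\cH)$. Since $\det E\neq0$, the summands can be numbered such that $h_i\geq d_i$ for all $i$.

\begin{lem}\label{lem:weak}
If a stable pair satisfies $\dim H^0(\cH)>n\nu$, then there is a nonzero Hermitian $P\in M(\cG)$ with $L(P)\preceq0$ on $\P^1(\R)$.
\end{lem}
\begin{proof}
For fixed bundles, stability is an open condition on $(E,B)$ and the conclusion is a closed one, as one sees by normalizing $P$. So we may assume that the sections $\det E$ and $\det B$ of $\cO(\nu)$ have no common zero. Indeed, this condition is Zariski open and holds for suitable diagonal matrices.

The determinant $\de\in\R[t]$ of $L$ on $\C[t]^{n\times n}$ has no real zero, and
\[\deg\de\leq\sum_{i,j}(h_i+h_j)-\sum_{i,j}(d_i+d_j)=2n\nu.\]
Replacing $E$ by $E+icB$ with $c\in\R$ does not change $L$. At each zero of $\de$, the polynomial $c\mapsto\det(E+icB)$ is nonzero. Taking $c$ small and general, we may therefore assume that $E$ is invertible over $S:=\C[t]/(\de)$.

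Suppose that no $P$ as claimed exists. Then $L(M(\cG))$ meets the closed pointed cone of positive semidefinite elements of $M(\cH)$ only in $0$. Hence some Hermitian functional $\ell$ on $M(\cH)$ vanishes on $L(M(\cG))$ and is \emph{strictly} positive on the nonzero elements of this cone.

We claim that $M(\cH)\cap\im L=L(M(\cG))$. Let $P\in\C[t]^{n\times n}$ with $r:=\max_{i,j}(\deg P_{ij}-d_i-d_j)>0$. The coefficients of $t^{h_i+h_j+r}$ in $L(P)$ arise from those of $t^{d_i+d_j+r}$ in $P$ by applying $L$ at the point $\infty$. This map is invertible by stability, so $L(P)\notin M(\cH)$.

By Remark~\ref{rem:extend} we can now view $\ell$ as a functional on $S^{n\times n}$. With $A':=E^{-1}B$ we have $L(P)=L_{A'}(E^*PE)$. So $\ell$ vanishes on $\im L_{A'}$ and Lemma~\ref{lem:module} applies to $A'$. By \eqref{eq:det},
\[\de=\pm(\det E\det E^*)^n\det F_{A'}.\]
At a zero $\tau$ of $\de$, the matrix $F_{A'}$ is regular and its cokernel has length $\ord_\tau\det F_{A'}=\ord_\tau\de$. Lemma~\ref{lem:module}(2) thus gives
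\[\dim W\leq\dim S^n/S^nF_{A'}\leq\deg\de\leq2n\nu.\]
But the form is positive definite on $H^0(\cH)$, which therefore embeds into $W$. Lemma~\ref{lem:module}(1) yields $\dim H^0(\cH)\leq n\nu$, contrary to the assumption.
\end{proof}

\begin{prop}\label{prop:pair}
If a stable pair of rank $n$ and degree $\nu$ satisfies $d_i\geq\lfloor\nu(n-1)/n\rfloor$ for all $i$, then there is a Hermitian $P\in M(\cG)$ with $L_A(P)\prec0$ on $\P^1(\R)$.
\end{prop}
\begin{proof}
Consider the functionals $P\mapsto y^*L_A(P)(t)\,y$, where $t\in\P^1(\R)$ and $y\in\cG(t)^\vee$ has length one for some continuous metric. They form a compact set. If $0$ is not in its convex hull, separation gives the desired $P$. Otherwise there are finitely many points $t_j\in\P^1(\R)$, not necessarily distinct, and nonzero $y_j\in\cG(t_j)^\vee$ such that
\begin{equation}\label{eq:relation}
\re\sum_j\overline{u(t_j)y_j}\;u(t_j)A(t_j)y_j=0\quad\text{for all }u\in H^0(\cG).
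\end{equation}
We show that a pair as in the proposition admits no such relation. Assume that one does, and take it of minimal rank. We will
\begin{enumerate}[(1)]
\item construct a nonzero $A$-invariant subbundle $\cK\subseteq\cG$,
\item show that every $y_j$ vanishes on $\cK(t_j)$, and
\item pass to $\cG/\cK$.
\end{enumerate}

\medskip
(1) We have $\dim H^0(\cH)=\nu+\sum_i(d_i+1)>n\nu$. For small $\ep>0$ the pair $(E,B+\ep E)$ is stable. Applied to it, Lemma~\ref{lem:weak} and Lemma~\ref{lem:lyap}(1) give a nonzero $P\in M(\cG)$ with
\[P\succeq0\quad\text{and}\quad L_A(P)\preceq-2\ep P\quad\text{on }\P^1(\R).\]
Write $P=\sum_ku_k^*u_k$. The degrees of the diagonal entries show that $u_k\in H^0(\cG)$. Let $\cK\neq0$ be the subbundle of $\cG$ whose generic fiber is spanned by the $u_k$. For all but finitely many real $t$, the fiber $\cK(t)$ is the annihilator of $\ker P(t)$, and so it is $A(t)$-invariant by Lemma~\ref{lem:lyap}(2). Hence the generic fiber of $\cK$ is $A$-invariant, and so is the fiber at every point of $\P^1(\R)$.

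\medskip
(2) Summing \eqref{eq:relation} over the $u_k$ gives $\sum_jy_j^*L_A(P)(t_j)y_j=0$. Therefore $P(t_j)y_j=0$ for all $j$. For each point $\tau$ among the $t_j$, let $X_\tau\subseteq\cG(\tau)^\vee$ be the smallest $A(\tau)$-invariant subspace containing all $y_j$ with $t_j=\tau$. By Lemma~\ref{lem:lyap}(2) we have $X_\tau\subseteq\ker P(\tau)$, so every $u_k(\tau)$ vanishes on $X_\tau$.

Let $Y_\tau$ be the space of restrictions to $X_\tau$ of the elements of $\cK(\tau)$, viewed as a skyscraper sheaf at $\tau$. Define $\cK'$ by the exact sequence
\[0\to\cK'\to\cK\to\bigoplus_\tau Y_\tau\to0.\]
The $u_k$ are global sections of $\cK'$ and span its generic fiber, so $H^1(\cK')=0$. Consequently $H^0(\cK)\to\bigoplus_\tau Y_\tau$ is surjective and $H^1(\cK)=0$.

Suppose that some $Y_\tau$ is nonzero. Then it contains an eigenvector $\varphi$ of $A(\tau)$, with an eigenvalue $\la$ of negative real part. Choose $u\in H^0(\cK)$ that maps to $\varphi$ at $\tau$ and to $0$ at the other points. Now \eqref{eq:relation} reads
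\[\re\la\sum_{t_j=\tau}|\varphi(y_j)|^2=0.\]
So the invariant subspace $\ker\varphi$ of $X_\tau$ contains all these $y_j$, which means $\varphi=0$. This is absurd. Thus all $Y_\tau$ are zero, i.e. every $y_j$ vanishes on $\cK(t_j)$. In particular $\cK\neq\cG$.

\medskip
(3) Let $\cK_1\subseteq\cH$ be the subbundle with the same generic fiber as $\cK E$. By (1) it also contains $\cK B$. So $E$ and $B$ induce a stable pair $\cG/\cK\to\cH/\cK_1$ of rank $n'$ with $0<n'<n$ and of degree
\[\nu'=\nu-(\deg\cK_1-\deg\cK)\leq\nu.\]
Every line bundle summand of $\cG/\cK$ is a quotient of $\cG$ and thus has degree at least $\min_id_i\geq\lfloor\nu'(n'-1)/n'\rfloor$. By (2) the $y_j$ lie in the dual fibers of $\cG/\cK$, and $H^0(\cG)\to H^0(\cG/\cK)$ is surjective. Hence \eqref{eq:relation} holds for the new pair, contradicting minimality.
\end{proof}

Recall that the McMillan degree of a rational $n\times n$ matrix $A$ is its total number of poles on $\P^1$, that is, the length of the sheaf $(\cO^n+\cO^nA)/\cO^n$. If $A$ is regular at $0$, this is also the least size of $A_{22}$ in a representation as in the introduction. In a representation of least size the nonzero eigenvalues of $A_{22}$ are the reciprocals of the finite poles. See \cite{Kailath}.

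\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Put $D:=\lfloor\nu(n-1)/n\rfloor$ and identify $\T$ with $\P^1(\R)$ by $z=(t-i)/(t+i)$. Let $\cG:=\cO(D)^n$ and $\cH:=\cG+\cG A$. These bundles agree near $\P^1(\R)$, and $\deg\cH-\deg\cG\leq\nu$. In the Hurwitz case take $(E,B)=(I,A)$. In the Schur case take $(E,B)=(A+I,A-I)$, so that $L(P)=2(A^*PA-P)$. Either way the pair is stable, and Proposition~\ref{prop:pair} gives a solution $P$ of degree at most $2D$ in $t$. It is positive definite on $\P^1(\R)$ by Lemma~\ref{lem:lyap}(1). Then $(1+t^2)^{-D}P$ is the required trigonometric polynomial.

\medskip
For sharpness we may assume $D\geq1$. Write $\nu=qn+r$ with $1\leq r\leq n$, so that $D=\nu-q-1$. Choose pairwise coprime $g_1,\dots,g_n\in\R[z]$ without zeros in the closed unit disc, where $\deg g_j=q+1$ for $j<r$ and $\deg g_j=q$ for $j\geq r$. Let $G:=\diag(g_1,\dots,g_n)$, let $C$ be the cyclic permutation matrix, and put
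\[A:=GCG^{-1}.\]
The nonzero entries of $A$ are the $g_j/g_{j+1}$, with indices modulo $n$, one in each row and column. So its McMillan degree is $\sum_j\max(\deg g_j,\deg g_{j+1})\leq\nu$. For $0<\ep<1$ the matrix $(1-\ep)A$ is regular and Schur on the closed unit disc, and thus belongs to a stable real Roesser model.

Suppose that for a sequence $\ep\to0$ these families have solutions of \eqref{eq:stein} of degree less than $D$. Remark~\ref{rem:limit} gives $P\neq0$ of degree less than $D$ with $P\succeq0$ and $P-A^*PA\succeq0$ on $\T$. For $\widetilde P:=G^*PG$, the matrix $\widetilde P-C^*\widetilde PC$ is positive semidefinite and has trace zero, so it vanishes. Hence the diagonal entries
\[g_j(z)g_j(z^{-1})P_{jj}(z)\qquad(1\leq j\leq n)\]
of $\widetilde P$ all coincide. They are not zero, since $0\neq P\succeq0$. The Laurent polynomials $g_j(z)g_j(z^{-1})$ are pairwise coprime, so $P_{nn}$ is divisible by their product over $j<n$. This product has degree $\sum_{j<n}\deg g_j=D$, a contradiction.
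\end{proof}

\begin{rem}
Let $A_1$ have rank $r\geq1$. If $A_0+zA_1$ is Hurwitz on $\T$, which is the condition of strong delay-independent stability, Theorem~\ref{thm:circle} gives a Lyapunov matrix of degree at most $r-1$. If $A_0+xA_1$ is Hurwitz on $[-1,1]$, substitute $x=(z+z^{-1})/2$, apply the theorem with $\nu=2r$, and average over $z\mapsto z^{-1}$. Together with Theorem~\ref{thm:interval} this gives degree at most $\min(n-1,2r-1)$ in $x$. So for fixed rank the degree is bounded independently of $n$.
\end{rem}

\section{Several Parameters}\label{sec:several}

Here the upper bound comes from a single formula. It amounts to applying the Cayley--Hamilton solution of the Sylvester equation \cite{Jameson} twice.

\begin{prop}\label{prop:formula}
There is a matrix $P(A)$ whose entries are forms of degree $2n-2$ in the entries of $A$ and $\overline A$, and which satisfies \eqref{eq:lyap} for every Hurwitz matrix $A\in\C^{n\times n}$.
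\end{prop}
\begin{proof}
Let $f$ and $\overline f$ be the characteristic polynomials of $A$ and $A^*$. The operators $\alpha\colon X\mapsto XA$ and $\beta\colon X\mapsto A^*X$ commute, and we have $L_A=\alpha+\beta$ and $f(\alpha)=\overline f(\beta)=0$. Consider the polynomial
\[\psi(x,y):=\frac{f(-y)-f(x)}{x+y}\cdot\frac{\overline f(-x)-\overline f(y)}{x+y}\]
and put $P(A):=\psi(\alpha,\beta)(I)$. Each of the two factors contributes degree $n-1$, and
\[L_A^2(P(A))=f(-\beta)\overline f(-\alpha)(I)=F_A^*F_A.\]
This is positive definite if $A$ is Hurwitz. By Lemma~\ref{lem:lyap}(1) so is $-L_A(P(A))$, and then so is $P(A)$.
\end{proof}

For the lower bound fix $n\geq2$ and $m\geq1$. The parameter is a pair $\theta=(X,Y)$ of $n\times n$ matrices, and
\[A(\theta):=X+Y^{[m]},\]
where $Y^{[m]}$ is the matrix of $m$-th powers of the entries of $Y$. We will build a polytope that touches the boundary of the stable region so often that Lemma~\ref{lem:lyap}(2) turns into a polynomial identity. This identity lives on the complex varieties
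\begin{align*}
Z_0&:=\{\,(\theta,v)\mid v\neq0,\ A(\theta)v=0\,\},\\
Z_1&:=\{\,(\theta,v,w,\la)\mid v,w\text{ independent},\ A(\theta)v=\la v,\ A(\theta)w=-\la w\,\}.
\end{align*}
In the coordinates $(A,Y)$ they are affine bundles over the sets of admissible $v$ and $(v,w,\la)$. So both are smooth and irreducible.

\begin{lem}\label{lem:identity}
Let $Q=Q^\intercal$ be a matrix polynomial in $\theta$ of degree less than $m(2n-1)$. If $Q(\theta)v=0$ on $Z_0$ and on $Z_1$, then $Q=0$.
\end{lem}
\begin{proof}
Assume first that $Q$ is a polynomial in the entries of $A$ alone, of degree less than $2n-1$. For a fixed invertible matrix $T$ put
\[Q'(\la_1,\dots,\la_n):=T^\intercal\,Q\bigl(T\diag(\la_1,\dots,\la_n)T^{-1}\bigr)\,T.\]
The $i$-th column of $Q'$, and by symmetry its $i$-th row, vanishes if $\la_i=0$ or if $\la_i+\la_k=0$ for some $k\neq i$. For $i\neq j$ the entry $Q'_{ij}$ is therefore divisible by the $2n-1$ linear forms
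\[\la_i,\quad\la_j,\quad\la_i+\la_j,\quad\la_i+\la_k,\quad\la_j+\la_k\qquad(k\neq i,j).\]
So $Q'$ is diagonal for every $T$. If $\la_i=\la_k$ with $k\neq i$, adding the $i$-th column of $T$ to its $k$-th column does not change the argument of $Q$, and it replaces $Q'_{ik}$ by $Q'_{ik}+Q'_{ii}$. Hence $Q'_{ii}=0$ in this case. So $Q'_{ii}$ is divisible by the $2n-1$ forms $\la_i$ and $\la_i\pm\la_k$, $k\neq i$, and vanishes too. As diagonalizable matrices are dense, $Q=0$.

In general write $Q=\sum_\gamma Y^\gamma Q_\gamma(X,Y^{[m]})$, where $Y^\gamma$ runs over the monomials in the entries of $Y$ with all exponents less than $m$. Each $Q_\gamma$ is symmetric and has degree less than $2n-1$ in its second argument. Multiplying the entries of $Y$ by $m$-th roots of unity preserves $A(\theta)$ and acts on the summands by distinct characters. So each summand satisfies the hypothesis. For $A$ and $v$ as in $Z_0$ or $Z_1$ we get $Q_\gamma(X,A-X)v=0$ whenever $A-X$ has no zero entry, and then for all $X$. For fixed $X$ the first case now gives $Q_\gamma(X,A-X)=0$ for all $A$.
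\end{proof}

The stable region is not convex. The following observation keeps our polytope inside its closure.

\begin{lem}\label{lem:hull}
Let $g$ be a smooth function on a convex open set $U$, and let $H$ be a quadratic form that bounds the Hessian of $g$ from above on $U$. If $\theta_1,\dots,\theta_s\in U$ satisfy $g(\theta_i)\geq0$ and $H(\theta_i-\theta_j)\leq0$ for all $i,j$, then $g\geq0$ on their convex hull.
\end{lem}
\begin{proof}
Let $\theta=\sum_iw_i\theta_i$ be a convex combination. Taylor's formula at $\theta$ gives
\[0\leq\sum_iw_ig(\theta_i)\leq g(\theta)+\frac12\sum_iw_iH(\theta_i-\theta),\]
and $\sum_iw_iH(\theta_i-\theta)=\frac12\sum_{i,j}w_iw_jH(\theta_i-\theta_j)\leq0$.
\end{proof}

\begin{prop}\label{prop:polytope}
There is a convex polytope $K\subseteq\R^{2n^2}$ with the following properties.
\begin{enumerate}[(1)]
\item For $\theta\in K$ the spectrum of $A(\theta)$ lies in the closed left half plane.
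\item Let $Q=Q^\intercal$ have degree less than $m(2n-1)$. If $Q(\theta)v=0$ for all $\theta\in K$ and all eigenvectors $v$ of $A(\theta)$ with eigenvalue in $i\R$, then $Q=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first describe a supply of polytopes satisfying (1) and then select one that satisfies (2).

Let $\Pi$ be the real affine plane of those $\theta$ for which all entries of $Y$ equal $1$ and
\[A(\theta)=\begin{pmatrix}x&1&0\\-y&-2x&y\\0&y&-1\end{pmatrix}\oplus(-I_{n-3}),\qquad(x,y)\in\R^2.\]
For $n=2$ we keep only the upper left $2\times2$ block. Let $\theta_0$ be the point $x=y=0$. The characteristic polynomial of $A(\theta_0)$ is $s^2(s+1)^{n-2}$. Hence for $\theta$ in a ball $U\subseteq\R^{2n^2}$ around $\theta_0$ it is the product of a factor $s^2+a(\theta)s+b(\theta)$ and a factor whose roots have negative real part. The functions $a$ and $b$ are real analytic, and we may assume $|a|,|b|<1$. On $U$, the condition in (1) is equivalent to $a,b\geq0$.

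If $n\geq3$, the displayed block has characteristic polynomial
\[(s+1)(s^2+xs+y-2x^2)-y^2(s-x).\]
So on $\Pi$ we have $a=x-y^2$ and $b=y-2x^2$ up to terms of order three. The functions $g_1:=a-a^2$ and $g_2:=b-b^2$ have the same signs as $a$ and $b$, and their Hessians at $\theta_0$ are negative definite on the directions of $\Pi$. Add a small multiple of the squared norm to these Hessians and shrink $U$. This gives quadratic forms $H_1,H_2$ that bound the Hessians of $g_1,g_2$ from above on $U$ and are still negative definite on the directions of $\Pi$. If $n=2$, then $a=x$ and $b=y-2x^2$ on $\Pi$, and we define $g_2,H_2$ in the same way. In this case $g_1:=a=-\tr A(\theta)$ is concave near $\theta_0$, and we take $H_1:=0$.

Let $V$ be the complex vector space of all $Q=Q^\intercal$ of degree less than $m(2n-1)$, and let $N:=\dim V$. Since $a,b$ are local coordinates on $\Pi$, we can pick $N$ distinct points of $\Pi\cap U$ with $a=0<b$ and $N$ with $b=0<a$. Take open neighborhoods $U_1,\dots,U_N$ and $U_{N+1},\dots,U_{2N}$ of these points in $U$, so small that
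\begin{itemize}
\item $b>0$ on the first $N$ of them and $a>0$ on the others, and
\item $H_1,H_2\leq0$ on differences of points from distinct $U_i$.
\end{itemize}
Whenever $\theta_i\in U_i$ satisfy $a(\theta_i)=0$ for $i\leq N$ and $b(\theta_i)=0$ for $i>N$, their convex hull has property (1) by Lemma~\ref{lem:hull}.

\medskip
It remains to choose the $\theta_i$. The involution $(\theta,v,w,\la)\mapsto(\overline\theta,\overline w,\overline v,-\overline\la)$ is a real structure on $Z_1$. Its fixed points have $\theta$ real and $\la\in i\R$. For $i\leq N$, the fixed points with $\theta\in U_i$ form a nonempty open subset of the fixed locus, and they satisfy $a(\theta)=0$. As $Z_1$ is smooth and irreducible, this subset is Zariski dense in $Z_1$.

Suppose that $\theta_1,\dots,\theta_{i-1}$ have been chosen, and let $V_{i-1}\subseteq V$ be the subspace defined by the conditions in (2) at these points. If for some $Q\in V_{i-1}$ the vector $Q(\theta)v$ does not vanish identically on $Z_1$, density lets us choose $\theta_i$ such that $Q\notin V_i$. Otherwise choose any $\theta_i\in U_i$ with $a(\theta_i)=0$. The dimension can drop at most $N$ times, so $Q(\theta)v=0$ on $Z_1$ for all $Q\in V_N$. Choose $\theta_{N+1},\dots,\theta_{2N}$ in the same manner, using $Z_0$ with ordinary conjugation. Then $V_{2N}=0$ by Lemma~\ref{lem:identity}, and this is (2).
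\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
For the upper bound substitute the given family into the matrix of Proposition~\ref{prop:formula}.

For the lower bound take $A(\theta)$ and $K$ as in Proposition~\ref{prop:polytope}. For $\ep>0$ the family $A-\ep I$ is Hurwitz on $K$. Suppose that for a sequence $\ep\to0$ it has Lyapunov matrices of degree less than $2m(n-1)$. Remark~\ref{rem:limit} gives a real symmetric matrix polynomial $P\neq0$ of degree less than $2m(n-1)$ such that $Q:=-A^\intercal P-PA$ is positive semidefinite on $K$. Then $\deg Q<m(2n-1)$, so $Q=0$ by Lemma~\ref{lem:lyap}(2) and Proposition~\ref{prop:polytope}(2). But $L_{A(\theta)}$ is invertible on a nonempty open subset of $\R^{2n^2}$. Hence $P=0$, a contradiction.
\end{proof}

Theorem~\ref{thm:several} gives the exact degree over all polytopes, and our example has many vertices. It does not determine the degree for a parameter set of prescribed shape. For families that are affine on a simplex of dimension at least two, the results above place the answer between $n-1$ and $2n-2$. We do not know its exact value.

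\end{document}
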